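\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On products of arbitrary ideals in free algebras, free group algebras and firs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olshanskii described the inclusions between products of $T$-ideals in a free algebra of infinite rank. We prove that the same description holds for arbitrary two-sided ideals of free algebras and free group algebras of any rank. We determine all the firs for which it holds, and construct a fir for which it fails. This answers both questions raised in \cite{O}. We also decide exactly when the original theorems on invariant ideals remain true in finite rank at least two.
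\end{abstract}

\section{Introduction}

Throughout, rings are associative and have $1$, and ideals are two-sided unless a side is specified. For a field $F$ and a set $X$, we write $F\la X\ra$ for the free associative algebra on $X$, and $FG$ for the group algebra of the free group $G$ on $X$. The set $X$ may be finite. Our first result is

\begin{theorem}\label{free}
Let $R=F\la X\ra$ or $R=FG$, and let $V_1,\dots,V_k$ and $V'_1,\dots,V'_l$ $(k,l\ge1)$ be arbitrary ideals of $R$. The inclusion
\begin{equation}\label{incl}
V'_1\dots V'_l\subseteq V_1\dots V_k
\end{equation}
holds if and only if $R$ has ideals $I_1,\dots,I_k,I'_1,\dots,I'_l$ such that
\begin{equation}\label{interp}
I_1\dots I_k=I'_1\dots I'_l,\qquad I_i\subseteq V_i,\qquad V'_j\subseteq I'_j\qquad\text{for all } i,j.
\end{equation}
\end{theorem}

Clearly (\ref{interp}) implies (\ref{incl}) in any ring. We say that a multiplicatively closed set $\mathcal M$ of ideals has the {\it interpolation property} if, whenever (\ref{incl}) holds with all factors in $\mathcal M$, one can satisfy (\ref{interp}) with ideals from $\mathcal M$.

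An ideal of $F\la X\ra$ is a {\it $T$-ideal} if it is stable under all endomorphisms of this algebra. An ideal of $FG$ is {\it fully invariant} if it is stable under all endomorphisms of $G$. For countably infinite $X$, Olshanskii \cite[Theorems 1.1 and 1.2]{O} proved the interpolation property for these two classes, following earlier results on varieties of groups and of Lie algebras. His proof depends on substituting new variables into identities. In \cite[Remark 4.1]{O} he asked whether his theorem and its key lemma hold for all ideals and for finite $X$ with $|X|\ge2$. Theorem \ref{free} and Lemma \ref{alt}(b) answer this affirmatively.

Equalities between products were understood much earlier. Bergman and Lewin \cite{BL} showed that the non-zero ideals of a non-commutative free algebra form a free monoid, and they studied the same problem for general firs. As for inclusions, Zheng and Zhu \cite{ZZ} recently settled conjectures of Berele by giving a combinatorial criterion for (\ref{incl}) when the factors are verbally prime $T$-ideals, $X$ is infinite, and $\operatorname{char}F=0$. We know of no earlier criterion for arbitrary ideals.

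The second question in \cite[Remark 4.1]{O} is how far the theorem extends to other firs. Here a {\it fir} is a non-zero ring in which all right ideals and all left ideals are free modules of unique rank. Firs have no zero divisors, and both $F\la X\ra$ and $FG$ are firs (\cite{C}, \cite{L}). By a {\it principal ideal domain} we mean a domain in which all right and all left ideals are principal. Let us call a pair $(I,J)$ of proper two-sided ideals of $R$ {\it exceptional} if
$$I+J=R,\qquad I=aR,\qquad J=Rb\qquad\text{for some } a,b\in R.$$

\begin{theorem}\label{firs}
The set of all ideals of a fir $R$ has the interpolation property if and only if $R$ is a principal ideal domain or $R$ has no exceptional pair. There exists a fir whose ideals do not have this property.
\end{theorem}

One may also let $X$ be finite while still requiring all the ideals in (\ref{incl}) and (\ref{interp}) to be invariant. The answer is then different for the two algebras.

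\begin{theorem}\label{inv}
Let $|X|\ge2$.

{\rm(a)} The $T$-ideals of $F\la X\ra$ have the interpolation property if and only if at least one of $X$ and $F$ is infinite.

{\rm(b)} The fully invariant ideals of $FG$ have the interpolation property if and only if $X$ is infinite.
\end{theorem}

The cases of Theorem \ref{inv} with infinite $X$ are the theorems of \cite{O}.

Our main step is Lemma \ref{main}: in a fir without exceptional pairs, $CD\subseteq AB$ forces $C\subseteq A$ or $D\subseteq B$. It takes the place of the triangular products used in \cite{O}. Comparing coordinates in free bases and looking for comaximal obstructions are ideas from the factorization theory of firs (\cite{BL}, \cite{C}). The use of annihilators and the final induction are adapted from \cite{O}. The example in Theorem \ref{firs} is an instance of a construction of Schofield \cite[Chapter 13]{Sc} and Sheiham \cite{Sh}.

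\section{Free bases and principal ideals}

In this section and the next one, $R$ is a fir. We use the left-right duals of the lemmas without further comment. The facts in this section are of a standard kind (compare \cite{BL} and \cite[Chapter 6]{C}), but we prove them in the form needed.

\begin{lemma}\label{coord}
Let $U$, $I$, $J$ be ideals and $(e_\alpha)$ a basis of the right module $U$. An element $\sum e_\alpha f_\alpha$ lies in $UI$ if and only if all its coordinates $f_\alpha$ lie in $I$. Hence $U/UI$ is a free right $R/I$-module on the images of the $e_\alpha$. If $U\ne0$ and $UI\subseteq UJ$, then $I\subseteq J$.
\end{lemma}

\begin{proof}
All three statements follow from $UI=\bigoplus e_\alpha I$.
\end{proof}

\begin{lemma}\label{over}
If a non-zero ideal $I$ is finitely generated as a right ideal, then $R/I$ is right Noetherian. If moreover $I=aR$, then every right ideal containing $I$ is principal.
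\end{lemma}

\begin{proof}
Let $(e_\alpha)$ be a basis of a right ideal $E\supseteq I$. The ideal $I$ lies in the span of finitely many basis elements. But $0\ne e_\alpha I\subseteq I\cap e_\alpha R$ for every $\alpha$, so these elements make up the whole basis. Thus $E$ is finitely generated.

Now let $I=aR$ and $a=\sum e_\alpha t_\alpha$. For each $\beta$ we have $e_\beta a=as$ with $s\ne0$. Comparing coordinates gives $t_\alpha=0$ for all $\alpha\ne\beta$. Since $a\ne0$, the basis has only one element.
\end{proof}

\begin{lemma}\label{pid}
Let $J=Rb$ be a non-zero ideal which is also principal as a right ideal. Then $J=bR$. If in addition $J\ne R$, then $R$ is a principal ideal domain.
\end{lemma}

\begin{proof}
Write $J=b'R$, $b'=sb$ and $b=b'r$. Since $br=r'b$ for some $r'$, we have $b=sr'b$. So $s$ is a unit, and $bR=s^{-1}J=J$.

Suppose $J\ne R$, and let $E$ be a non-zero right ideal. As $Rb^n=b^nR$, the set
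$$\widehat E=\{r\in R\mid rb^n\in E\text{ for some } n\ge0\}$$
is a right ideal containing $E$, and $\widehat E\cap J=\widehat Eb=\widehat EJ$. Thus the free $R/J$-module $\widehat E/\widehat EJ$ embeds in $R/J$. The ring $R/J$ is non-zero and right Noetherian, so it has no free right submodule of rank two. Hence $\widehat E=eR$ for some $e$. Then $eb^n\in E$ for some $n$, and $E=eE'$ for a right ideal $E'$ containing the ideal $b^nR$. By Lemma \ref{over}, $E'$ is principal, and so is $E$. The same argument applies to left ideals.
\end{proof}

\begin{lemma}\label{noexc}
Let $R=F\la X\ra$ or $R=FG$, where $|X|\ge2$. Then no non-zero proper ideal of $R$ has the form $aR$. In particular, $R$ has no exceptional pair.
\end{lemma}

\begin{proof}
Let $aR$ be a non-zero ideal. In $F\la X\ra$ we have $xa\in aR$ for every $x\in X$. If $\deg a>0$, comparison of the top homogeneous components shows that every monomial of top degree in $a$ begins with $x$. This cannot hold for two different letters $x$, so $a$ is a unit.

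In $FG$ we have $gaR=aR$ for $g\in G$, whence $ga=au$ with $u$ a unit. Since $G$ is orderable, $u=\lambda h$ with $\lambda\in F$ and $h\in G$. The support $S$ of $a$ therefore satisfies $gS=Sh$, and the finite set $SS^{-1}$ is closed under conjugation. All non-trivial conjugacy classes of $G$ are infinite. So $|S|=1$, and again $a$ is a unit.
\end{proof}

\section{Annihilators and exceptional pairs}

For ideals $I$ and $K$ of $R$, consider the two ideals
$$(I:K)=\{r\in R\mid Kr\subseteq I\},\qquad (I:K)'=\{r\in R\mid rK\subseteq I\}.$$
Both contain $I$, and both are proper if $K\not\subseteq I$. Below, $A,B,C,D$ denote ideals of $R$.

\begin{lemma}\label{meet}
We have $B\cap(AB:C)=(A:C)B$ and $A\cap(AB:D)'=A\,(B:D)'$.
\end{lemma}

\begin{proof}
Write $r\in B$ as $\sum f_\beta e_\beta$ in a left basis of $B$. For $c\in C$, the element $cr=\sum(cf_\beta)e_\beta$ lies in $AB$ exactly when all $cf_\beta$ lie in $A$. So $Cr\subseteq AB$ exactly when all $f_\beta$ lie in $(A:C)$. The second formula is dual.
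\end{proof}

\begin{lemma}\label{sum}
If $CD\subseteq AB$, then $C\subseteq(A+C)\,(B:D)'$ and $D\subseteq(A:C)(B+D)$.
\end{lemma}

\begin{proof}
Let $\varphi:A+C\to R$ be a coordinate function of a right basis of $A+C$. Then $\varphi(C)D=\varphi(CD)\subseteq\varphi(A)B\subseteq B$. Thus all coordinates of elements of $C$ lie in $(B:D)'$. The second inclusion is dual.
\end{proof}

\begin{lemma}\label{main}
Assume that $CD\subseteq AB$, $C\not\subseteq A$ and $D\not\subseteq B$. Then $I=(A:C)$ and $J=(B:D)'$ form an exceptional pair.
\end{lemma}

\begin{proof}
The ideals $C,D$ are non-zero, and hence so are $A,B$. Thus $I$ and $J$ are non-zero and proper. We first show that
\begin{equation}\label{tor}
I\cap J=IJ.
\end{equation}
Let $r\in I\cap J$. Then $rD\subseteq B$ and $C(rD)\subseteq AB$, so $rD\subseteq IB$ by the first formula of Lemma \ref{meet}. The second formula, with $I$ in place of $A$, gives $r\in I\cap(IB:D)'=IJ$. This proves (\ref{tor}).

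Next we show that
\begin{equation}\label{sat}
(J:I)'=J.
\end{equation}
By Lemma \ref{sum}, $D\subseteq I(B+D)$. If $rI\subseteq J$, it follows that $rD\subseteq J(B+D)\subseteq B$, that is, $r\in J$.

By (\ref{tor}), we have $JI\subseteq IJ$. Applying Lemma \ref{sum} to this inclusion and using (\ref{sat}), we obtain
$$J\subseteq(I+J)\,(J:I)'=(I+J)J.$$
Cancelling $J$ by Lemma \ref{coord} gives $I+J=R$.

Together with (\ref{tor}), this yields $I/IJ\cong R/J$ as right modules and $J/IJ\cong R/I$ as left modules. By Lemma \ref{coord}, a right basis of $I$ gives a basis of the cyclic module $I/IJ$ over the non-zero ring $R/J$. So it is finite, and likewise a left basis of $J$ is finite. By Lemma \ref{over}, $R/I$ is right Noetherian and $R/J$ is left Noetherian. Both rings therefore have invariant basis number. The same two isomorphisms now show that $I$ has right rank one and $J$ has left rank one.
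\end{proof}

Part (b) of the next lemma is \cite[Lemma 3.4]{O} for arbitrary ideals. Part (d) concerns equalities and goes back to \cite{BL}.

\begin{lemma}\label{alt}
Suppose that $R$ has no exceptional pair.

{\rm(a)} If $CD\subseteq AB$, then $C\subseteq A$ or $D\subseteq B$. In the first case $W=(B:D)'$ satisfies $C\subseteq AW$ and $WD\subseteq B$. In the second case $W=(A:C)$ satisfies $CW\subseteq A$ and $D\subseteq WB$.

{\rm(b)} If $I,J,K$ are ideals and $K\not\subseteq I$, then $(IJ:K)=(I:K)J$.

{\rm(c)} If $I,J$ are non-zero proper ideals, then $I\cap J\ne IJ$.

{\rm(d)} If $CD=AB\ne0$ and $D\not\subseteq B$, then $C=AH$ and $B=HD$ for some ideal $H$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas \ref{main} and \ref{sum}. Applied to $K(IJ:K)\subseteq IJ$, it gives $(IJ:K)\subseteq J$, and then (b) follows from Lemma \ref{meet}.

If $I\cap J=IJ$, then $JI\subseteq IJ$, so $I$ and $J$ are comparable by (a). Hence $IJ=J$ or $IJ=I$, and cancellation gives $I=R$ or $J=R$. This proves (c).

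In (d), part (a) provides $H$ with $C\subseteq AH$ and $HD\subseteq B$. Then $CD=AHD=AB$, and we cancel $D$ and $A$.
\end{proof}

\section{A fir with an exceptional pair}\label{example}

Let $K=\mathbb Q(t)$, and let $\sigma$ be the endomorphism $f(t)\mapsto f(t^2)$ of $K$. Let $\overline K=\{\overline f\mid f\in K\}$ be a second copy of $K$. In this section $R$ denotes the ring generated by $K$, $\overline K$ (with common $1$) and two elements $a,b$, subject to the relations
\begin{equation}\label{rel}
a+b=1,\qquad fa=a\,\overline{\sigma(f)},\qquad b\overline f=fb\qquad(f\in K).
\end{equation}
Make $Y=K\oplus K$ a $K$-bimodule by the rule $f(x,y)g=(\sigma(f)xg,\,fyg)$, and put $v=(1,1)$. The map $\iota:Y\to R$ given by $\iota(x,y)=a\overline x+yb$ satisfies $\iota(fwg)=f\iota(w)\overline g$ and $\iota(v)=1$.

In the notation of \cite{Sh}, $R$ is the ring $T(Y,v)$. The next lemma belongs to the theory of universal localizations of hereditary rings (\cite{BD}, \cite{Sc}). We claim novelty only for the choice of the bimodule, and include a direct proof for completeness.

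\begin{lemma}\label{allfree}
All right ideals and all left ideals of $R$ are free.
\end{lemma}

\begin{proof}
Let $\Lambda=\left(\begin{smallmatrix}K&Y\\0&K\end{smallmatrix}\right)$. A right $\Lambda$-module is a pair $M=(M_1,M_2)$ of right $K$-spaces with a linear map $M_1\otimes_KY\to M_2$. A right $R$-module $N$ gives a $\Lambda$-module $\Phi(N)=(N,N)$, where the scalars act through $K$ on the first component and through $\overline K$ on the second, and $Y$ acts through $\iota$.

Conversely, suppose that $v:M_1\to M_2$ is bijective. Identify $M_1$ with $M_2$ by this map, and let $a$ and $b$ act as $(1,0)$ and $(0,1)$. The relations (\ref{rel}) hold, so $M\cong\Phi(N)$ for an $R$-module $N$. The two components of a homomorphism $\Phi(N)\to\Phi(N')$ coincide, because it commutes with $v$. Hence $\Phi$ is full and faithful. Its left adjoint $\Psi=-\otimes_\Lambda\binom RR$ therefore satisfies $\Psi\Phi(N)\cong N$.

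Consider the projective modules $P_1=(K,Y)$ and $P_2=(0,K)$, and the exact sequence
$$0\to P_2\to P_1\to Z\to0,$$
in which $1\in P_2$ goes to $v$. The functor $\Psi$ turns $P_2\to P_1$ into the identity map of $R$. Thus $\Psi(Z)=0$ and $\operatorname{Tor}_1^\Lambda(Z,\binom RR)=0$. The module $Z$ is generated by its one-dimensional first component. So each proper submodule of $Z$ has zero first component and is a direct sum of copies of $P_2$.

Call a module {\it good} if it is the union of a continuous well-ordered chain of submodules, starting from $0$, in which each factor is $Z$ or a (possibly empty) direct sum of copies of $P_2$. Intersecting with the chain shows that submodules of good modules are good. If $M$ is good, then $\Psi(M)$ is free. Indeed, $\Psi$ preserves direct limits and $\operatorname{Tor}_1$ vanishes on all the factors, so $\Psi(M)$ is the union of a continuous chain with free factors.

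We show that $\Phi(R)$ is good. Suppose that $v:M_1\to M_2$ is injective for some module $M$, and let $y\in M_2\setminus M_1v$. Put $M'=(M\oplus P_1)/(y,-v)K$. Then $M\subseteq M'$, $M'/M\cong Z$ and $y\in M'_1v$. The map $v$ is still injective on $M'_1=M_1\oplus K$. For if $(m,f)$ is in its kernel, then $mv=yg$ and $fv=-vg$ for some $g\in K$. When $g\ne0$, we get $f\ne0$ and $y=mvg^{-1}=-(mf^{-1})v$, contrary to the choice of $y$. When $g=0$, we get $m=0$ and $f=0$.

Start with $P_2$. Apply this step transfinitely until every element of the initial second component lies in the image of $v$, and repeat the whole procedure countably many times. The union $M$ is a good module on which $v$ is bijective, so $M\cong\Phi(N)$ for some $N$. All factors of the chain above $P_2$ are copies of $Z$. Hence $N\cong\Psi(M)\cong\Psi(P_2)=R$, and $\Phi(R)$ is good.

For a right ideal $E$, the submodule $\Phi(E)$ of $\Phi(R)$ is good, so $E\cong\Psi\Phi(E)$ is free.

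In the same way, left $R$-modules are the left $\Lambda$-modules $Y\otimes_KM_2\to M_1$ on which $v$ is bijective. After this identification the proof used nothing about $(Y,v)$ except $v\ne0$, so its dual applies to left ideals.
\end{proof}

\begin{lemma}\label{exc}
The ring $R$ is a fir, $(aR,Rb)$ is an exceptional pair, and $R$ is not a principal ideal domain.
\end{lemma}

\begin{proof}
Let $\theta$ be the automorphism $f(t)\mapsto f(-t)$ of $K$, so that $\theta\sigma=\sigma$. The assignments
$$a\mapsto e_{11},\qquad b\mapsto e_{22},\qquad
f\mapsto\begin{pmatrix}\sigma(f)&0\\0&f\end{pmatrix},\qquad
\overline f\mapsto\begin{pmatrix}\theta(f)&\theta(f)-f\\0&f\end{pmatrix}$$
are ring homomorphisms on $K$ and on $\overline K$, and they respect (\ref{rel}). They define a homomorphism $\rho$ from $R$ to the upper triangular $2\times2$ matrices over $K$. In particular $R$ maps to a field, so ranks of free $R$-modules are unique. By Lemma \ref{allfree}, $R$ is a fir.

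Since $ab=ba$, the relations give
$$\overline fa=a\overline fa+fab=a\overline fa+a\overline{\sigma(f)}b\in aR,\qquad
bf=bfb+ab\overline{\sigma(f)}=bfb+a\sigma(f)b\in Rb.$$
Together with (\ref{rel}), this shows that $ra\in aR$ and $br\in Rb$ for all generators $r$ of $R$. Thus $aR$ and $Rb$ are two-sided. They are proper because $\rho(a)$ and $\rho(b)$ are singular, and their sum contains $1$.

Finally, $\rho(bR)\subseteq Ke_{22}$, whereas the upper right entry of $\rho(\overline t\,b)$ is $-2t$. So $Rb\ne bR$, and by Lemma \ref{pid}, $Rb$ is not principal as a right ideal.
\end{proof}

\section{Invariant ideals}

In this section $R=F\la X\ra$ or $R=FG$, with $|X|\ge2$. For $FG$ we consider only the endomorphisms induced by those of $G$. An {\it invariant} ideal is a $T$-ideal or a fully invariant ideal, respectively.

\begin{lemma}\label{closed}
Suppose that $X$ is infinite, or that $R=F\la X\ra$ and $F$ is infinite. If $I$ and $K$ are invariant ideals, then so are $(I:K)$ and $(I:K)'$.
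\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $z\mu(a)\in I$ for all $z\in K$, $a\in(I:K)$ and all endomorphisms $\mu$.

For infinite $X$ we recall the argument of \cite[Lemma 3.1]{O}. Rename the variables of $z$ to get $z'\in K$ sharing no variable with $a$. Some endomorphism sends $z'$ to $z$ and $a$ to $\mu(a)$, and we apply it to $z'a\in I$.

Now let $R=F\la X\ra$ with $F$ infinite, and let $t$ be a central variable. Define a homomorphism $\mu_t:R\to R[t]$ by $\mu_t(x)=x+t(\mu(x)-x)$ for $x\in X$. Write $\mu_t(f)=\sum\nu_i(f)t^i$, where $\nu_0$ is the identity. Each specialization of $t$ in $F$ gives an endomorphism of $R$, so by the Vandermonde argument every $\nu_i$ preserves $I$ and $K$. Extend $\mu_t$ to a continuous endomorphism of $R[[t]]$ fixing $t$. It preserves $I[[t]]$ and $K[[t]]$. On $K[[t]]$ it differs from the identity by an operator raising the order in $t$, so it is bijective there. Write $z=\mu_t(z')$ with $z'\in K[[t]]$. Then the polynomial $z\mu_t(a)=\mu_t(z'a)$ has all its coefficients in $I$, and we put $t=1$.
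\end{proof}

For the rest of the section $X=\{x_1,\dots,x_n\}$ is finite, and we are in one of the two remaining cases.

{\it The algebra case:} $R=F\la X\ra$ with $F$ finite. Let $E=F(\zeta)$ be a quadratic extension of $F$, and put $\xi_i=x_i$.

{\it The group case:} $R=FG$ with $F$ arbitrary. Choose a prime $p\ne\operatorname{char}F$, let $E=F(\zeta)$ for a primitive $p$-th root of unity $\zeta$, and put $\xi_i=x_i-1$.

Let $\Delta$ be the augmentation ideal, generated by the $\xi_i$. It is classical that the words of length $d$ in the $\xi_i$ form a right basis of $\Delta^d$, and that $\bigcap_d\Delta^d=0$. (For $FG$ the latter is the Magnus--Fox embedding into a power series ring.) Let $P$ be the kernel of the homomorphism $R\to E$ sending every $x_i$ to $\zeta$. Note that $\xi_i\notin P$.

The substitution in the next lemma imitates a triangular product without using extra variables.

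\begin{lemma}\label{order}
For $d\ge1$, every invariant ideal contained in $\Delta^dP$ is contained in $\Delta^{d+1}$.
\end{lemma}

\begin{proof}
Given $j$, we first find an endomorphism $\mu$ and a non-zero $c\in F$ such that, for all $i$,
\begin{equation}\label{mu}
\mu(\xi_i)\in\Delta\cap P,\qquad \mu(\xi_i)-c\xi_i\in\Delta^2,\qquad \mu(\xi_i)\in\Delta P\iff i\ne j.
\end{equation}
The element $z=\xi_1\xi_2-\xi_2\xi_1$ lies in $\Delta^2\cap P$, but not in $\Delta P$, by Lemma \ref{coord}. In the algebra case choose $w\in P$ with constant term $1$, and put $\mu(x_i)=x_iw$ for $i\ne j$ and $\mu(x_j)=x_jw+z$. Then (\ref{mu}) holds with $c=1$. In the group case put $\mu(x_i)=x_i^p$ for $i\ne j$ and $\mu(x_j)=x_j^ph$, where $h=x_1x_2x_1^{-1}x_2^{-1}$. Since
$$x_i^p-1=\xi_i(1+x_i+\dots+x_i^{p-1})\in\Delta P,\qquad h-1=zx_1^{-1}x_2^{-1},$$
we get (\ref{mu}) with $c=p$.

Now let $f\in\Delta^d\setminus\Delta^{d+1}$. Write $f=\sum g_i\xi_i+f_1$, where $f_1\in\Delta^{d+1}$ and each $g_i$ is an $F$-linear combination of words of length $d-1$ in $\xi_1,\dots,\xi_n$. Choose $j$ with $g_j\ne0$, and take $\mu$ as in (\ref{mu}). Then $\mu(f_1)$ and the $\mu(g_i\xi_i)$ with $i\ne j$ lie in $\Delta^dP$, and $\mu(g_j)-c^{d-1}g_j\in\Delta^d$. Hence
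$$\mu(f)\equiv c^{d-1}g_j\,\mu(\xi_j)\pmod{\Delta^dP}.$$
One coordinate of the right-hand side in the basis of $\Delta^{d-1}$ is a non-zero scalar multiple of $\mu(\xi_j)\notin\Delta P$. So $\mu(f)\notin\Delta^{d-1}(\Delta P)$, and $f$ lies in no invariant ideal contained in $\Delta^dP$.
\end{proof}

\begin{lemma}\label{four}
There are non-zero invariant ideals $A,B,C,D\subseteq\Delta$ with $CD\subseteq AB$ such that, for every ideal $H$,
\begin{equation}\label{force}
HD\subseteq B\ \Longrightarrow\ H\subseteq P,\qquad\quad C\subseteq AH\ \Longrightarrow\ H\not\subseteq\Delta.
\end{equation}
\end{lemma}

\begin{proof}
In the algebra case let $M$ be the intersection of the kernels of all $F$-algebra homomorphisms $R\to E$. In the group case let $M$ be the kernel of $FG\to F[G/G^p[G,G]]$. The ideal $M$ is invariant and non-zero, and $S=R/M$ is a finite direct product of finite extensions of $F$. Let $P_1=\Delta,P_2=P,P_3,\dots,P_s$ be the maximal ideals containing $M$. Let $e_i$ be the primitive idempotent of $S$ outside $P_i/M$, and let $K_i$ be the preimage of $e_iS$ in $R$.

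Let $W$ be the intersection of the $P_i$ of codimension two in the algebra case, and of all the $P_i\ne\Delta$ in the group case. Then $W\subseteq P$ and $W\not\subseteq\Delta$. Put $m=2s-1$ and
$$U=\sum K_{i_0}MK_{i_1}M\dots MK_{i_m}\subseteq M^m,$$
where the sum is over all sequences $(i_0,\dots,i_m)$ containing each of $1,\dots,s$ exactly twice. Define
$$A=U+M^{m+1},\quad B=WU+M^{m+1},\quad C=UW+M^{m+2},\quad D=U+M^{m+2}.$$
Then $CD\subseteq UWU+M^{2m+2}\subseteq AB$.

Let $\mu$ be an endomorphism of $R$. If it induces an automorphism of $S$, then it permutes the $e_i$, so $\mu(U)\subseteq U$. Also $\mu(W)\subseteq W$, since an automorphism preserves codimensions, and since $\mu(\Delta)\subseteq\Delta$ in the group case. Otherwise $\mu$ has a non-zero kernel on $S$. Then $\mu(K_i)\subseteq M$ for some $i$, so $\mu(U)\subseteq M^{m+2}$. In both cases $\mu$ preserves $A,B,C,D$.

Consider the $S$-bimodule $N=M/M^2$. We claim that $e_iNe_j\ne0$ for all $i,j$. By Lemmas \ref{noexc} and \ref{alt}(c), there is $y\in(P_i\cap P_j)\setminus P_iP_j$. Let $u_i,u_j\in R$ lift $e_i,e_j$. Then $u_iy\in M$, and
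$$y-u_i(u_iy)u_j=(1-u_i^2)y+u_i^2y(1-u_j)\in P_iP_j.$$
As $M^2\subseteq P_iP_j$, the element $u_i(u_iy)u_j$ has a non-zero image in $e_iNe_j$.

Since $M$ is free, multiplication identifies its $m$-th tensor power over $R$ with $M^m$. It therefore identifies the $m$-th tensor power of $N$ over $S$ with $M^m/M^{m+1}$. The image $\overline U$ of $U$ in this bimodule is the sum of the products
$$e_{i_0}Ne_{i_1}\otimes e_{i_1}Ne_{i_2}\otimes\dots\otimes e_{i_{m-1}}Ne_{i_m}.$$
Each of them is non-zero, because the tensor products are taken over the fields $e_iS$. In particular, $e_2\overline U\ne0$ and $\overline Ue_1\ne0$.

If $H\not\subseteq P$, then the image of $H$ in $S$ contains $e_2$, so the image of $HD$ in $M^m/M^{m+1}$ contains $e_2\overline U$. The image of $B$ is annihilated by $e_2$ on the left, since $W\subseteq P$. Hence $HD\not\subseteq B$. If $H\subseteq\Delta$, then the image of $AH$ is annihilated by $e_1$ on the right. The image of $C$ contains $\overline Ue_1$, since $W\not\subseteq\Delta$. Hence $C\not\subseteq AH$.
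\end{proof}

\section{Proofs of the theorems}

\begin{lemma}\label{induct}
Let $R$ be a fir without exceptional pairs. Let $\mathcal M$ be a set of ideals containing $IK$, $(I:K)$ and $(I:K)'$ whenever $I,K\in\mathcal M$. Then $\mathcal M$ has the interpolation property.
\end{lemma}

\begin{proof}
Assume (\ref{incl}), and use induction on $k+l$. If $k=1$, take $I'_j=V'_j$ and $I_1=V'_1\dots V'_l$. If $l=1$, take $I_i=V_i$ and $I'_1=V_1\dots V_k$. For $k,l\ge2$, apply Lemma \ref{alt}(a) to
$$A=V_1,\qquad B=V_2\dots V_k,\qquad C=V'_1,\qquad D=V'_2\dots V'_l.$$
In each of its two cases the ideal $W$ belongs to $\mathcal M$.

In the first case, $V'_1\subseteq V_1W$ and $WV'_2\dots V'_l\subseteq V_2\dots V_k$. By induction, there is an equality $L_2\dots L_k=L'_1\dots L'_l$ with factors in $\mathcal M$, where $W\subseteq L'_1$, and $L_i\subseteq V_i$, $V'_j\subseteq L'_j$ for $i,j\ge2$. Put $I_1=V_1$ and $I'_1=V_1L'_1$.

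In the second case, $V'_1W\subseteq V_1$ and $V'_2\dots V'_l\subseteq WV_2\dots V_k$. Now there is an equality $L_1\dots L_k=L'_2\dots L'_l$ with factors in $\mathcal M$, where $L_1\subseteq W$, and $L_i\subseteq V_i$, $V'_j\subseteq L'_j$ for $i,j\ge2$. Put $I_1=V'_1L_1$ and $I'_1=V'_1$.

In either case, setting $I_i=L_i$ and $I'_j=L'_j$ for $i,j\ge2$ gives (\ref{interp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{firs}]
If $R$ has no exceptional pair, Lemma \ref{induct} applies to the set of all ideals.

Let $R$ be a principal ideal domain, and write (\ref{incl}) as $V'\subseteq V$. Then $V'=VW$ for an ideal $W$. This is clear if $V=0$. Otherwise $V=vR=Rv$ by Lemma \ref{pid}, and we take $W=\{r\mid vr\in V'\}$. Now (\ref{interp}) holds with $I_k=V_kW$, $I_i=V_i$ for $i<k$, and $I'_j=V'_j$.

Conversely, suppose that the ideals of $R$ have the interpolation property and that $(I,J)$ is an exceptional pair. By Lemma \ref{over}, we may enlarge $I$ and $J$ to maximal ideals, and the pair remains exceptional. Write $I=aR$. Since $aR+J=R$, the element $a$ is right invertible in $R/J$. This ring is left Noetherian, so $a$ is a unit in it. Hence $I\cap J=aJ=IJ$, and therefore
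$$JI\subseteq IJ.$$
Interpolation gives $I_1I_2=I'_1I'_2$ with $I_1\subseteq I$, $I_2\subseteq J$, $I'_1\in\{J,R\}$ and $I'_2\in\{I,R\}$. This product lies in $I\cap J$, and $I,J$ are incomparable. So $I'_1=J$, $I'_2=I$, and $I_1I_2=JI$.

If $I_1\subseteq J$, then $JI\subseteq J^2$, and so $I\subseteq J$. If $I_2\subseteq I$, then $JI\subseteq I^2$, and so $J\subseteq I$. Both are impossible, and we may apply Lemma \ref{main} to the inclusion $I_1I_2\subseteq JI$. It shows that $(J:I_1)$ is proper and is principal as a right ideal. It contains the maximal ideal $J$, so it equals $J$. Thus $J$ is principal on both sides, and $R$ is a principal ideal domain by Lemma \ref{pid}.

The last assertion of the theorem now follows from Lemma \ref{exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
If $|X|\le1$, then $R$ is a principal ideal domain. If $|X|\ge2$, then $R$ has no exceptional pair, by Lemma \ref{noexc}. In both cases Theorem \ref{firs} applies.
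\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Products of invariant ideals are invariant. So the `if' parts follow from Lemmas \ref{noexc}, \ref{closed} and \ref{induct}.

In the remaining cases, take $CD\subseteq AB$ as in Lemma \ref{four}. Suppose that there are invariant ideals with
$$I_1I_2=I'_1I'_2,\qquad I_1\subseteq A,\quad I_2\subseteq B,\quad C\subseteq I'_1,\quad D\subseteq I'_2.$$
The product contains $CD$, so it is non-zero. By (\ref{force}) with $H=R$, we have $D\not\subseteq B$, and hence $I'_2\not\subseteq I_2$. Lemma \ref{alt}(d) gives an ideal $H$ with $I'_1=I_1H$ and $I_2=HI'_2$. Then $HD\subseteq B$ and $C\subseteq AH$, so $H\subseteq P$ and $H\not\subseteq\Delta$ by (\ref{force}).

Choose $d\ge1$ with $I_1\subseteq\Delta^d$ and $I_1\not\subseteq\Delta^{d+1}$. The invariant ideal $I'_1=I_1H$ lies in $\Delta^dP$. It does not lie in $\Delta^{d+1}$, because $H$ contains an element congruent to $1$ modulo $\Delta$. This contradicts Lemma \ref{order}.
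\end{proof}

\begin{rk}
Lemma \ref{induct} applies to other classes as well. In a fir without exceptional pairs, the ideals stable under a given group of automorphisms have the interpolation property. So do the homogeneous ideals of $F\la X\ra$ for $|X|\ge2$.
\end{rk}

\end{document}
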